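\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator*{\EE}{\mathbb{E}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bw}{\mathbf{w}}
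\newcommand{\str}{\mathrm{str}}
\newcommand{\uni}{\mathrm{uni}}

\title{Automatic Sequences on Modular Hyperbolas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that finite automata detect no dependence between the digits of a residue modulo a prime and the digits of its inverse. For any two automatic sequences $a$ and $b$, in arbitrary bases, and for every prime $p$, the average of $a(x)b(\bar x)$ over $x \bmod p$ differs from the product of the averages of $a$ and $b$ by $O(p^{-c})$. One of the two sequences may be replaced with any function computed by an ordered branching program of width $p^c$. We also prove that the sums of digits of $x$ and $\bar x$ are independent up to an error $O(p^{-c})$ in total variation. As an application, the product of two automatic sets of positive lower density, each truncated at $p$, covers all non-zero residues modulo every large prime $p$.
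\end{abstract}

\maketitle

\section{Introduction}

The digits of an integer are expected to carry almost no information about its multiplicative behaviour. A natural way to test this expectation is provided by automatic sequences, whose $n$-th term is obtained by feeding the digits of $n$ to a machine with finitely many states. (The relevant definitions are collected in Section \ref{sec:auto}.)

Questions of this type were raised by Gelfond \cite{Gel} for the sum of base-$k$ digits, which we denote by $s_k$. Mauduit and Rivat determined the distribution of $s_k$ in residue classes along squares \cite{MR1} and along primes \cite{MR2}. For general automatic sequences, M\"ullner \cite{Mul} proved orthogonality to the M\"obius function. Byszewski, Konieczny and M\"ullner \cite{BKM} showed that the automatic sequences which are orthogonal to all periodic sequences have polynomially small Gowers norms.

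In this paper the arithmetic operation is inversion modulo a prime $p$. For $0<x<p$ let $\bar x$ be the integer with $0<\bar x<p$ and $x\bar x\equiv 1 \pmod p$. A well-known problem of D.~H.~Lehmer asks how often $x$ and $\bar x$ have opposite parity, in other words whether their last binary digits are independent. Zhang \cite{Zh} showed that they are, using Weil's bound for Kloosterman sums. There is by now a large literature on points of the modular hyperbola $xy\equiv\lambda \pmod p$ with coordinates in prescribed sets, surveyed in \cite{Shp}. We are interested in the version of Lehmer's problem which involves all of the digits, that is, in the sums
\begin{equation}\label{eq:binary}
\sum_{0<x<p} a(x)\,b(\bar x),
\end{equation}
where $a$ and $b$ are automatic.

The classical method expands $a$ and $b$ in Fourier series. It succeeds when the product of the $\ell^1$ norms of the two Fourier transforms is smaller than $p^{1/2}$. For the Thue--Morse sequence each of these norms is roughly $p^{0.4}$ (cf.\ \cite{FM}), and for the Rudin--Shapiro sequence it is roughly $p^{1/2}$. The closest earlier result is due to Drappeau and M\"ullner \cite{DM}, who bounded the correlation of an automatic sequence with the exponential of a rational function. This covers \eqref{eq:binary} when $b$ is replaced with an additive character. They deduced an asymptotic formula for the number of solutions to congruences such as
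\begin{equation}\label{eq:DM}
\bar x_1+\dots+\bar x_r\equiv\lambda \pmod p
\end{equation}
with variables in an automatic set, provided that $r$ is large enough in terms of the automaton. Related multiplicative congruences in integers with missing digits were studied by Moshchevitin and Shkredov \cite{MS}. As far as we are aware, the published literature contains no non-trivial estimate for \eqref{eq:binary} when both $a$ and $b$ are the Thue--Morse sequence, or when both are the Rudin--Shapiro sequence.

Our first result settles the binary problem for all automatic sequences and all primes. It costs nothing to allow a more general map in place of inversion. We will say that
\[
\gamma x=\frac{\gamma_1x+\gamma_2}{\gamma_3x+\gamma_4} \bmod q
\]
is a \emph{non-affine M\"obius map} modulo $q$ if $\gamma_1\gamma_4-\gamma_2\gamma_3$ and $\gamma_3$ are coprime to $q$. Residues are represented by elements of $[q]=\{0,1,\dots,q-1\}$, and we put $b(\gamma x)=0$ when the denominator is not invertible.

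\begin{alphatheorem}\label{thm:auto}
Let $a,b\colon\NN_0\to\CC$ be automatic sequences, possibly in different bases. Then there exists $c>0$ such that for every prime $p$ and every non-affine M\"obius map $\gamma$ modulo $p$ we have
\begin{equation}\label{eq:main}
\EE_{x<p} a(x)b(\gamma x)=\EE_{x<p}a(x)\,\EE_{y<p}b(y)+O(p^{-c}).
\end{equation}
\end{alphatheorem}

\begin{example}
The number of $0<x<p$ for which $s_2(x)$ and $s_2(\bar x)$ are both even is $p/4+O(p^{1-c})$. If $r$ is the Rudin--Shapiro sequence then $\sum_{0<x<p} r(x)r(\bar x)\ll p^{1-c}$.
\end{example}

Theorem \ref{thm:auto} only sees sums of digits modulo fixed integers. In fact, their actual values are independent as well. Let $N_k(i)$ denote the number of $x\in[p]$ with $s_k(x)=i$.

\begin{alphatheorem}\label{thm:digits}
Let $k,l\ge2$. Then there exists $c>0$ such that for every prime $p$ and every non-affine M\"obius map $\gamma$ modulo $p$ we have
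\[
\sum_{i,j\ge0}\abs{\#\{x\in[p] : s_k(x)=i,\ s_l(\gamma x)=j\}-\frac{N_k(i)N_l(j)}{p}}\ll p^{1-c}.
\]
\end{alphatheorem}

Both results are special cases of our main theorem, in which $a$ and $b$ play different roles. Informally, a function has \emph{width} $W$ if it can be computed by an automaton with $W$ states whose transitions may depend on the position of the digit being read. A function is \emph{$m$-forgetful} if at each position there is a block of $m$ digits which can be replaced with some other block without affecting the value. Automatic sequences have bounded width, and functions of bounded width are $m$-forgetful with bounded $m$.

\begin{alphatheorem}\label{thm:main}
Let $k,l\ge2$ and $m\ge1$. Then there exists $c>0$ with the following property. Let $p$ be a prime, let $\gamma$ be a non-affine M\"obius map modulo $p$, and let $a,b\colon[p]\to\CC$ be $1$-bounded. If $a$ has width at most $p^c$ in base $k$ and $b$ is $m$-forgetful in base $l$, then \eqref{eq:main} holds, with an implicit constant depending only on $k$, $l$ and $m$.
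\end{alphatheorem}

For composite moduli there are local obstructions: if $3\mid q$ then $x$ and its inverse modulo $q$ agree modulo $3$. When $q$ is squarefree, we obtain cancellation as soon as periodic behaviour is excluded on one side.

\begin{alphatheorem}\label{thm:squarefree}
Let $a,b\colon\NN_0\to\CC$ be automatic sequences, and suppose that $\EE_{n<N}a(n)f(n)\to0$ as $N\to\infty$ for every periodic sequence $f$. Then there exists $c>0$ such that for every squarefree $q$ and every non-affine M\"obius map $\gamma$ modulo $q$ we have
\[
\EE_{x<q}a(x)b(\gamma x)\ll q^{-c}.
\]
\end{alphatheorem}

We give three applications in Section \ref{ssec:appl}. Firstly, for $\lambda\not\equiv0$ two variables suffice in \eqref{eq:DM}, whatever the automaton, as long as the set has positive lower density. The same is true for the congruence $xy\equiv\lambda$. Secondly, one can prescribe $s_k(x)$ and $s_l(\bar x)$ simultaneously anywhere in a range of length $\gg\log p$, which is much wider than the standard deviation. Thirdly, inversion destroys the large self-correlations of sequences such as the Thue--Morse sequence.

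The main step of the proof is a bound for the self-correlations of $b(\gamma x)$ twisted by a non-trivial additive character. A forgetful function is nearly fixed by an average of many modulated translations. Combining this average with $\gamma$ and taking a high power, we are led to long words, each of which acts as a M\"obius map followed by multiplication by the exponential of a rational function. There are far more words than M\"obius maps, and thanks to the twist the exponentials attached to a given map are nearly orthogonal. Hence only few words can contribute. We then show that the untwisted correlations, to which this argument does not apply, are not needed.

Several ingredients have precedents. High moments of averages over $\mathrm{SL}_2(\FF_p)$ are central to the work of Bourgain and Gamburd \cite{BG}, and were applied to hyperbolas by Bourgain \cite{Bou} and Shkredov \cite{Shk}. Unlike these authors, we make no use of growth in groups. Our count of coincidences along a word is in the spirit of Broder and Shamir \cite{BS}, and the near-orthogonality argument is the usual one from the large sieve \cite{Bom}. Detecting digits with continuous cut-offs goes back at least to Bassily and K\'atai \cite{BK}. Finally, the reduction of a digital sum to two-point correlations appears in \cite{MR2} and in \cite[Prop.~1]{DM}, where the untwisted correlations are also required.

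\begin{remark}
The exponents $c$ are effective but very small. The argument relies on the fact that M\"obius maps form a group of size at most $q^3$, and we prove nothing about rational functions of higher degree. We also leave open the case of moduli which are high powers of a prime.
\end{remark}

\section{Exponential sums}\label{sec:exp}

\subsection{Notation}
We write $[N]=\{0,1,\dots,N-1\}$, $e(t)=\exp(2\pi it)$ and $e_q(t)=e(t/q)$. The symbol $\EE$ denotes an average, $\norm{t}_{\RR/\ZZ}$ is the distance from $t$ to the nearest integer, and a function is \emph{$1$-bounded} if its modulus never exceeds $1$. Implicit constants may depend on $k,l,m$ and on any fixed automatic sequences, but never on $q$ or $\gamma$.

\textit{Throughout, $q$ is a squarefree integer, which we may assume to be large.} We identify $R=\ZZ/q\ZZ$ with $[q]$, and unmarked averages are taken over $R$. If $\omega(q)$ is the number of prime factors of $q$ then $C^{\omega(q)}=q^{o(1)}$ for each fixed $C\ge1$.

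\subsection{M\"obius maps}
The group $G=\prod_{p\mid q}\mathrm{PGL}_2(\FF_p)$ has at most $q^3$ elements and acts on $P=\prod_{p\mid q}\PP^1(\FF_p)$. We regard $R$ as the set of points of $P$ with no infinite coordinate, and we write $\infty$ for the point all of whose coordinates are infinite. For $h\in R$ we let $\tau_h\in G$ denote the translation $x\mapsto x+h$.

Functions on $R$ are extended to $P$ by zero, in agreement with the convention made in the introduction. In particular, this applies to the characters $\chi_\theta(x)=e_q(\theta x)$, where $\theta\in R$. For functions on $P$ we put
\[
\ip{f,f'}=\frac1q\sum_{x\in P}f(x)\overline{f'(x)},\qquad \norm{f}_2=\ip{f,f}^{1/2},\qquad \norm{f}_1=\frac1q\sum_{x\in P}\abs{f(x)}.
\]
We refer to $g^{-1}\infty$ as the \emph{pole} of the function $x\mapsto\chi_\theta(gx)$.

We need Weil's bound in the following form \cite{Weil,MM}. If $F\in\FF_p(x)$ has at least one and at most $N$ poles on the projective line, all of them simple, then the sum of $e_p(F(x))$ over the points of $\PP^1(\FF_p)$ other than the poles has modulus at most $2N\sqrt p$.

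\begin{lemma}\label{lem:weil}
Let $g_1,\dots,g_N\in G$, $\theta_1,\dots,\theta_N\in R$ and $d\mid q$, where $N\geq1$. Suppose that for each prime $p\mid d$ there exists $i$ such that $p\nmid\theta_i$ and $g_i^{-1}\infty\not\equiv g_j^{-1}\infty \pmod p$ for all $j\ne i$. Then
\[
\abs{\frac1q\sum_{x\in P}\prod_{i=1}^N\chi_{\theta_i}(g_ix)}\le(3N)^{\omega(q)}d^{-1/2}.
\]
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, the sum is a product of sums over $\PP^1(\FF_p)$ with $p\mid q$. Each of them has at most $p$ non-zero terms. If $p\mid d$ then the phase is a non-zero multiple of $\sum_i\theta_ig_ix$. This function has at most $N$ poles, all simple, and by assumption it has at least one. Since at most $N$ points are omitted from the summation, the factor at $p$ has modulus at most $2N\sqrt p+N\le3N\sqrt p$.
\end{proof}

\subsection{Fourier analysis}
For $N\ge2$ and $f\colon[N]\to\CC$ we put
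\[
\hat f(\theta)=\EE_{x<N}f(x)e_N(-\theta x),\qquad\norm{f}_A=\sum_{\theta\bmod N}|\hat f(\theta)|.
\]
This norm is submultiplicative and dominates the supremum norm.

\begin{lemma}\label{lem:wiener}
Let $N\ge2$ and $\xi\in\RR$.
\begin{enumerate}
\item If $I\subset[N]$ is an interval and $f(x)=1_I(x)e(\xi x)$ for $x\in[N]$, then $\norm{f}_A\ll\log N$.
\item If $1\le K\le N$, $I\subset[K]$ is an interval and $f(x)=1_I(x\bmod K)\,e(\xi\cdot(x\bmod K))$ for $x\in[N]$, then $\norm{f}_A\ll\log^2N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, summing a geometric series gives $|\hat f(\theta)|\le\min\big(1,(2N\norm{\xi-\theta/N}_{\RR/\ZZ})^{-1}\big)$. In the second case, the first item applied modulo $K$ expresses $f$ as a combination of functions $e_K(\theta x)$ whose coefficients have total modulus $O(\log N)$. It remains to apply the first item modulo $N$ to each of these functions.
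\end{proof}

\section{Automata}\label{sec:auto}

\subsection{Definitions}
Let $k\ge2$. A \emph{program} of width $W$ and length $L$ in base $k$ consists of
\begin{itemize}
\item a set of states $\mathcal S$ with at most $W$ elements, one of which is initial;
\item transition maps $\delta_j\colon\mathcal S\times[k]\to\mathcal S$, for $j\in[L]$;
\item an output map $\mathcal S\to\CC$.
\end{itemize}
Given $x=\sum_{j<L}x_jk^j\in[k^L]$ with $x_j\in[k]$, we begin at the initial state, apply $\delta_j(\cdot,x_j)$ for $j=L-1,\dots,0$ in this order, and then apply the output map. Such objects are also known as ordered read-once branching programs. A function on $[q]$ has \emph{width at most $W$} in base $k$ if it is computed by a program of width $W$ with $k^L\ge q$. If the function is $1$-bounded, we may take the output map to be $1$-bounded too.

A sequence $a\colon\NN_0\to\CC$ is \emph{$k$-automatic} if it is computed on all of the intervals $[k^L]$ using the same states, initial state and output map, and a single transition map $\delta_j=\delta$. This agrees with the usual definition \cite{AS}, because an automaton can always be modified so as to ignore leading zeros. A set is automatic if its characteristic sequence is.

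\subsection{Forgetful functions}

\begin{definition}\label{def:forget}
A function $b\colon[l^L]\to\CC$ is \emph{$m$-forgetful} in base $l$ if for each $0\le j\le L-m$ there exist distinct $u,u'\in[l^m]$ such that
\[
b\big(x+(u'-u)l^j\big)=b(x)\quad\text{whenever } \lfloor x/l^j\rfloor\equiv u\pmod{l^m}.
\]
A function on $[q]$ is $m$-forgetful if it is the restriction of such a function with $l^L\ge q$.
\end{definition}

\begin{lemma}\label{lem:examples}
\begin{enumerate}
\item A function of width at most $W$ in base $l$ is $m$-forgetful as soon as $l^m>W^W$.
\item Any function of $s_l(x)$, $x\in[q]$, is $2$-forgetful and has width $O(\log q)$ in base $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
A block of $m$ digits at a given position induces a map $\mathcal S\to\mathcal S$. If $l^m>W^W$ then two different blocks induce the same map, which proves the first item. For the second one, the blocks $\mathtt{01}$ and $\mathtt{10}$ can be exchanged, and a program only needs to store the sum of the digits read so far.
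\end{proof}

\section{Derivation of the main theorems}\label{sec:deriv}

\subsection{Twisted correlations}
We call $\theta\in R$ \emph{minor} if the reduced denominator of $\theta/q$ is at least $q^{1/4}$, and \emph{major} otherwise. When $q$ is prime, only $\theta=0$ is major. In this section we deduce Theorems \ref{thm:auto}--\ref{thm:squarefree} from the following estimate, which is proved in Sections \ref{sec:avg} and \ref{sec:words}.

\begin{theorem}\label{thm:twisted}
Let $l\ge2$ and $m\ge1$. Then there exists $0<\eta\le1$ with the following property. Let $\gamma$ be a non-affine M\"obius map modulo $q$, let $b\colon[q]\to\CC$ be $1$-bounded and $m$-forgetful in base $l$, and put $v(x)=b(\gamma x)$ for $x\in R$. Then for all $h\in R$ and all minor $\theta\in R$ we have
\[
\EE_x v(x)e_q(\theta x)\ll q^{-\eta}\qquad\text{and}\qquad\EE_x v(x+h)\overline{v(x)}e_q(\theta x)\ll q^{-\eta}.
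\]
\end{theorem}

A function with small twisted correlations looks, on each block of digits, like a stationary process. The next proposition turns this into orthogonality to any function which is Fourier uniform on one such block. For $f\colon[U]\to\CC$ put
\[
\Delta(f)=\sup_{\xi\in\RR}\abs{\EE_{u<U}f(u)e(\xi u)}.
\]

\begin{proposition}\label{prop:block}
Let $v\colon R\to\CC$ be $1$-bounded and suppose that $\big|\EE_x v(x+h)\overline{v(x)}e_q(\theta x)\big|\le\varepsilon$ for all $h$ and all minor $\theta$. Let $K,U\ge1$ be powers of $k$ with $U\le q^{1/5}$, let $N\le q$ be a positive multiple of $KU$, and put $Y=\{y\in[N] : y\bmod KU<K\}$. Let $F\colon R\to\CC$ be supported on $[N]$ and given by
\[
F(y+Ku)=\lambda(y)f(u)\qquad(y\in Y,\ u\in[U]),
\]
where $\EE_{y\in Y}\abs{\lambda(y)}^2\le1$ and $\EE_{u<U}\abs{f(u)}^2\le1$. Then
\[
\abs{\EE_x F(x)v(x)}^2\ll\Delta(f)^2+\varepsilon U\log^3q.
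\]
\end{proposition}

\begin{proof}
For $y\in R$ put $V(y)=\EE_{u<U}f(u)v(y+Ku)$. Since $\abs{Y}\le q/U$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:block}
\abs{\EE_x F(x)v(x)}^2=\Big|\frac Uq\sum_{y\in Y}\lambda(y)V(y)\Big|^2\le U\EE_y1_Y(y)\abs{V(y)}^2=U\sum_{\theta\in R}\hat1_Y(\theta)\EE_y\abs{V(y)}^2e_q(\theta y).
\end{equation}
If $\theta$ is minor then, expanding the square, we see that the last average has modulus at most $\varepsilon(\EE_u\abs{f(u)})^2\le\varepsilon$. By Lemma \ref{lem:wiener} we have $\norm{1_Y}_A\ll\log^3q$, so the minor frequencies contribute $O(\varepsilon U\log^3q)$.

For any $\theta$ the same average is bounded by $\norm{V}_2^2$. Since $|\hat V|\le\Delta(f)\abs{\hat v}$ pointwise, Plancherel's theorem gives $\norm{V}_2\le\Delta(f)$. It remains to show that
\begin{equation}\label{eq:major}
\sum_{\theta\text{ major}}|\hat1_Y(\theta)|\ll1/U.
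\end{equation}
Let $d<q^{1/4}$ be the reduced denominator of $\theta/q$. If $d\mid KU$ then $d\mid k$, because $d$ is squarefree. There are at most $k$ such $\theta$, and each contributes at most $\abs{Y}/q\le1/U$. If $d\nmid KU$ then both sums in
\[
\hat1_Y(\theta)=\frac1q\sum_{y_0<K}e_q(-\theta y_0)\sum_{y_1<N/(KU)}e_q(-\theta KUy_1)
\]
are geometric series whose ratio is a non-trivial $d$-th root of unity. Hence $|\hat1_Y(\theta)|\le d^2/q\le q^{-1/2}$. The number of major frequencies is at most $2^{\omega(q)}q^{1/4}$, so these terms add up to $O(q^{-1/5})$, and \eqref{eq:major} follows.
\end{proof}

\subsection{Prime moduli}
A function of small width need not be uniform on any block. We therefore split each block into a uniform part and a part with few Fourier coefficients.

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:twisted}]
Let $v$ and $\eta$ be as in Theorem \ref{thm:twisted} with $q=p$, and put $v_0=v-\EE v$. Since $\EE v=\EE b+O(1/p)$, our task is to bound $\EE av_0$. Note that $\hat v_0(\theta)\ll p^{-\eta}$ for all $\theta$.

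Let $U$ be the largest power of $k$ not exceeding $p^{\eta/8}$, and define $n$ by $U^{n+1}\le p<U^{n+2}$. Then $n\le9/\eta$ for large $p$. Put $Z=\lfloor p/U^n\rfloor<U^2$ and $N=ZU^n$. Replacing $a$ with $a1_{[N]}$ introduces an error $O(1/U)$. Each $x\in[N]$ can be written uniquely as
\[
x=zU^n+\sum_{i<n}u_iU^i,\qquad z\in[Z],\ u_i\in[U].
\]
Splitting according to the states which the program occupies just before it reads each of the blocks $u_{n-1},\dots,u_0$, we write $a1_{[N]}$ as a sum of at most $p^{cn}$ functions
\[
F(x)=g(z)\prod_{i<n}f_i(u_i),
\]
where $g$ and $f_i$ are $1$-bounded. Here and below, such products are understood to vanish outside $[N]$. It will suffice to prove that
\begin{equation}\label{eq:product}
\EE Fv_0\ll U^{-\eta/5},
\end{equation}
since $U\gg p^{\eta/8}$ and we can then take $c$ small enough in terms of $\eta$.

Expand $f_i$ in a Fourier series modulo $U$. Let $f_i^{\str}$ consist of the terms whose coefficients have modulus at least $U^{-\eta/4}$, and put $f_i^{\uni}=f_i-f_i^{\str}$. By Plancherel's theorem, both parts have mean square at most $1$, and $\norm{f_i^{\str}}_A\le U^{\eta/4}$. By Lemma \ref{lem:wiener}(1) we also have $\Delta(f_i^{\uni})\ll U^{-\eta/4}\log U$. Telescoping, we obtain $F=F^{\str}+\sum_{i<n}F_i$, where
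\[
F^{\str}(x)=g(z)\prod_{j<n}f_j^{\str}(u_j),\qquad F_i(x)=g(z)\,f_i^{\uni}(u_i)\prod_{j<i}f_j^{\str}(u_j)\prod_{i<j<n}f_j(u_j).
\]

The function $F_i$ has the form required in Proposition \ref{prop:block}, with $K=U^i$ and $f=f_i^{\uni}$. Indeed, the remaining factors depend on different coordinates, so their product has mean square at most $1$. We apply the proposition once to $v$, with $\varepsilon\ll p^{-\eta}$, and once to the constant function $1$, with $\varepsilon=0$. This yields $\EE F_iv_0\ll U^{-\eta/5}$.

To deal with $F^{\str}$, we estimate its norm as a function on $[p]$. For $\theta\in[U]$ we have
\[
e_U(\theta u_j)=e\big(\theta x/U^{j+1}\big)\,e\big(-\theta\cdot(x\bmod U^j)/U^{j+1}\big).
\]
By Lemma \ref{lem:wiener}, the function $x\mapsto f_j^{\str}(u_j)$ therefore has norm $O(U^{\eta/4}\log^3p)$. The function $x\mapsto g(z)1_{[N]}(x)$ is a combination of $Z$ intervals with $1$-bounded coefficients, so its norm is $O(U^2\log p)$. Consequently, $\norm{F^{\str}}_A\ll p^{\eta/2}(\log p)^{3n+1}$, and
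\[
\abs{\EE F^{\str}v_0}\le\norm{F^{\str}}_A\max_\theta\abs{\hat v_0(\theta)}\ll p^{-\eta/3}.
\]
This proves \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:auto} and \ref{thm:digits} assuming Theorem \ref{thm:main}]
Automatic sequences are bounded and have bounded width, so Theorem \ref{thm:auto} follows from Lemma \ref{lem:examples}(1). By Lemma \ref{lem:examples}(2), Theorem \ref{thm:main} applies to the characteristic functions of the conditions $s_k(x)=i$ and $s_l(y)=j$, uniformly in $i$ and $j$. Only $O(\log^2p)$ pairs $(i,j)$ are relevant, and Theorem \ref{thm:digits} follows after decreasing $c$.
\end{proof}

\subsection{Squarefree moduli}

\begin{proof}[Proof of Theorem \ref{thm:squarefree} assuming Theorem \ref{thm:twisted}]
We may assume that $a$ and $b$ are $1$-bounded and that $a$ is $k$-automatic. By \cite[Thm.~A]{BKM}, an automatic sequence orthogonal to all periodic sequences satisfies $\norm{a}_{U^2[N]}\ll N^{-c_0}$ for some $0<c_0<1$. The Gowers norm of order $2$ controls correlations with linear phases, and so
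\begin{equation}\label{eq:bkm}
\sup_{\xi\in\RR}\Big|\sum_{n<N}a(n)e(\xi n)\Big|\ll N^{1-c_0}.
\end{equation}
Let $v(x)=b(\gamma x)$, let $\eta$ be given by Theorem \ref{thm:twisted}, and let $U$ be the largest power of $k$ not exceeding $q^{\eta/8}$. The function $u\mapsto a(Uz+u)$ on $[U]$ depends only on the state $s$ reached after reading $z$. It is thus equal to $f_s(u)=a(Uz_s+u)$, where $z_s=O(1)$ is a fixed integer leading to $s$. It follows from \eqref{eq:bkm} that $\Delta(f_s)\ll U^{-c_0}$.

Put $N=U\lfloor q/U\rfloor$. Splitting according to $s$, we write $a1_{[N]}$ as a sum of $O(1)$ functions to which Proposition \ref{prop:block} applies with $K=1$ and $f=f_s$. Hence
\[
\EE av\ll U/q+U^{-c_0}+(Uq^{-\eta}\log^3q)^{1/2},
\]
which is bounded by a negative power of $q$.
\end{proof}

\subsection{Applications}\label{ssec:appl}

\begin{corollary}
Let $A,B\subset\NN_0$ be automatic sets. Then there exists $c>0$ such that for every prime $p$ and every $\lambda\not\equiv0\pmod p$, each of the congruences
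\[
xy\equiv\lambda\pmod p,\qquad\bar x+\bar y\equiv\lambda\pmod p
\]
has $\abs{A\cap[p]}\abs{B\cap[p]}/p+O(p^{1-c})$ solutions with $x\in A\cap[p]$ and $y\in B\cap[p]$. In particular, if $A$ and $B$ have positive lower density then both congruences are solvable for all such $\lambda$ once $p$ is large.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:auto} with $\gamma x=\lambda/x$ and with $\gamma x=x/(\lambda x-1)$.
\end{proof}

\begin{corollary}
Let $k,l\ge2$. Then there exists $c'>0$ such that for every large prime $p$ and all integers $i,j$ with
\[
\abs{i-\tfrac{k-1}2\log_kp}\le c'\log_kp,\qquad\abs{j-\tfrac{l-1}2\log_lp}\le c'\log_lp,
\]
there exists $0<x<p$ with $s_k(x)=i$ and $s_l(\bar x)=j$.
\end{corollary}

\begin{proof}
Let $c<1$ be as in Theorem \ref{thm:digits}, and put $L=\lfloor\log_kp\rfloor$ and $t=\lceil cL/3\rceil$. By Chebyshev's inequality, some integer $i_0=\frac{k-1}2(L-t)+O(\sqrt L)$ is the sum of digits of $\gg k^{L-t}/\sqrt L$ strings of length $L-t$. With $t$ further digits we can reach any sum between $i_0$ and $i_0+(k-1)t$. Taking $c'=c/12$, we conclude that $N_k(i)\gg p^{1-c/3}/\sqrt{\log p}$ throughout the stated range, and likewise for $N_l(j)$. The main term in Theorem \ref{thm:digits} is then larger than the error term.
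\end{proof}

\begin{corollary}
Let $a$ be as in Theorem \ref{thm:squarefree}. Then there exists $c>0$ such that for every prime $p$ the function given by $v(0)=0$ and $v(x)=a(\bar x)$ for $x \neq 0$ satisfies
\[
\EE_{x\in\FF_p}v(x+h)\overline{v(x)}e_p(\theta x)\ll p^{-c}\qquad\text{for all }(h,\theta)\in\FF_p^2\setminus\{(0,0)\}.
\]
\end{corollary}

\begin{proof}
For $\theta\ne0$ this is Theorem \ref{thm:twisted}. For $\theta=0$, substitute $y=\bar x$ and apply Theorem \ref{thm:squarefree} with $\gamma y=y/(hy+1)$.
\end{proof}

\subsection{Comparison with expansion}
The following discussion is informal and is not used later. The Thue--Morse sequence correlates strongly with its translates by integers with few non-zero digits. One might therefore try to estimate \eqref{eq:binary} using expansion of the set of M\"obius maps generated by these translations and by inversion. There are two difficulties. The translations are very sparse compared with their size, so one needs expansion which is uniform in the generating set, and such uniformity is known only outside an exceptional family of primes \cite{BB}. Moreover, the approach has no obvious starting point for the Rudin--Shapiro sequence, whose correlation with any fixed non-zero translate tends to zero. In the argument below, modulations make it possible to treat all forgetful functions, and the twist by $\theta$ takes over the role of expansion.

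\section{Averaging operators}\label{sec:avg}

\subsection{Definitions}
For $h,\theta\in R$ and $f\colon P\to\CC$ put
\[
S_{h,\theta}f(x)=\chi_\theta(x)f(x+h).
\]
Note that $S_{h,\theta}^*=e_q(\theta h)S_{-h,-\theta}$. \textit{From now on we fix $M=10^5$.}

\begin{definition}
Let $H\ge1$. An \emph{$H$-averaging operator} is an operator of the form
\[
B=\sum_{\substack{h\in\ZZ\\ \abs{h}\le q^{1/100}}}\ \sum_{\theta\in R}\beta(h,\theta)S_{h,\theta},
\]
whose coefficients satisfy
\begin{equation}\label{eq:avg}
\sum_{h,\theta}\abs{\beta(h,\theta)}\le H^{1/M},\qquad\max_h\sum_\theta\abs{\beta(h,\theta)}\le1/H.
\end{equation}
\end{definition}

Equivalently, $Bf(x)=\sum_h\mu_h(x)f(x+h)$ for some functions $\mu_h$ on $R$ with $\sum_h\norm{\mu_h}_A\le H^{1/M}$ and $\norm{\mu_h}_A\le1/H$. The adjoint of an $H$-averaging operator is again $H$-averaging. Theorem \ref{thm:twisted} is a consequence of the following two statements, the second of which makes no reference to digits.

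\begin{proposition}\label{prop:periods}
Let $l\ge2$ and $m\ge1$. Then there exists $\varepsilon>0$ such that if $q$ is large and $b\colon[q]\to\CC$ is $1$-bounded and $m$-forgetful in base $l$, then there exist $q^\varepsilon\le H\le q^{1/2}$ and an $H$-averaging operator $B$ with
\[
\norm{f-Bf}_1\ll H^{-1/2}\qquad\text{for }f\in\{b,1_R\}.
\]
\end{proposition}

Given a non-affine M\"obius map $\gamma$, let $\Gamma$ be the unitary operator $\Gamma f(x)=f(\gamma x)$, and put $X_{h,\theta}=\Gamma^{-1}S_{h,\theta}\Gamma$. Explicitly,
\begin{equation}\label{eq:X}
X_{h,\theta}f(x)=\chi_\theta(\gamma^{-1}x)\,f(\gamma\tau_h\gamma^{-1}x).
\end{equation}

\begin{theorem}\label{thm:operator}
Let $\varepsilon>0$, let $q$ be sufficiently large in terms of $\varepsilon$, and let $B$ be an $H$-averaging operator with $q^\varepsilon\le H\le q^{1/2}$. Let $\gamma$ be a non-affine M\"obius map, let $h_0\in R$, and let $\theta_0\in R$ be minor. Then for every $1$-bounded $f\colon R\to\CC$ we have
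\[
\norm{B^*X_{h_0,\theta_0}Bf}_2\le H^{-1/M}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:twisted} assuming Proposition \ref{prop:periods} and Theorem \ref{thm:operator}]
Put $X=X_{h,\theta}$ and let $f\in\{b,1_R\}$. Then
\[
\ip{Xb,f}=\EE_x e_q(\theta x)\,b(\gamma(x+h))\,\overline{f(\gamma x)}.
\]
The two averages which we need to bound arise for $f=1_R$, $h=0$ and for $f=b$, respectively. Let $B$ be given by Proposition \ref{prop:periods}. By \eqref{eq:X}, the operator $X$ increases neither the $L^1$ norm nor the supremum norm, and so
\[
\abs{\ip{Xb,f}-\ip{XBb,Bf}}\le\norm{b-Bb}_1+\norm{Bb}_\infty\norm{f-Bf}_1\ll H^{1/M-1/2}.
\]
On the other hand, $\abs{\ip{XBb,Bf}}\le\norm{B^*XBb}_2\le H^{-1/M}$. We may thus take $\eta=\varepsilon/M$.
\end{proof}

\subsection{Exchanging blocks of digits}
The idea behind Proposition \ref{prop:periods} is to divide the low digits into $r$ groups of $D$ windows each, and to exchange a block of digits in at most one window of each group. The number of available translations is then exponential in $r\log D$, while the cost of detecting the blocks is exponential in $r$ alone. For the latter claim it is important to use continuous cut-offs.

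\begin{proof}[Proof of Proposition \ref{prop:periods}]
Put $Q=l^{m+1}$ and $D=(8Q)^{4M}$, let $r$ be the largest integer with $Q^{Dr}\le q^{1/100}$, and put
\[
H=D^{r/4}=(8Q)^{Mr}.
\]
Since $r\gg\log q$ and $D\le Q^D$, we have $q^\varepsilon\le H\le q^{1/100}$ for some $\varepsilon=\varepsilon(l,m)>0$.

\textit{Cut-offs.} For $j\in[Dr]$ let $x_j$ denote the $j$-th digit of $x$ in base $Q$. Its top $m$ digits in base $l$ begin at position $(m+1)j+1$. Let $u_j\ne u_j'$ be the blocks which Definition \ref{def:forget} provides for this position, and put
\[
h_j=(u_j'-u_j)lQ^j,\qquad\psi_j(x)=Q\,\Lambda\Big(\frac x{Q^{j+1}}-\frac{lu_j+1}Q\Big),\qquad\Lambda(t)=\max\big(0,1-Q\norm{t}_{\RR/\ZZ}\big).
\]
The Fourier coefficients of $\Lambda$ are non-negative and add up to $1$, and $\sum_{i<Q}\Lambda(t+i/Q)=1$ for all $t$. Hence the functions $\psi_j$ have the following properties.
\begin{enumerate}
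\item[(a)] If $\psi_j(x)\ne0$ then $x_j\in\{lu_j,lu_j+1\}$. In this case, adding $h_j$ to $x$ changes no base-$Q$ digit other than $x_j$ and preserves the value of $b$.
\item[(b)] We have $0\le\psi_j\le Q$, the value $\psi_j(x)$ depends only on $x_0,\dots,x_j$, and its average over $x_j$ is $1$ for any fixed $x_0,\dots,x_{j-1}$.
\item[(c)] The function $\psi_j$ is a combination of linear phases $e(\xi x)$ whose coefficients have total modulus $Q$.
\end{enumerate}
For $i\in[r]$ put $J_i=\{iD,\dots,iD+D-1\}$ and $\nu_i=\EE_{j\in J_i}\psi_j$.

\textit{The operator.} Call a set $I\subset[Dr]$ \emph{admissible} if $\abs{I}\ge r/2$ and $I$ meets each $J_i$ at most once. For such $I$ put
\[
h_I=\sum_{j\in I}h_j,\qquad\mu_I=D^{-\abs I}\prod_{j\in I}\psi_j\prod_{i\,:\,J_i\cap I=\emptyset}(1-\nu_i),
\]
where $\mu_I$ is regarded as a function on $[q]$. Define $Bf(x)=\sum_I\mu_I(x)f(x+h_I)$, with the sum taken over admissible sets.

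Since $0<\abs{h_j}/Q^j<Q$, we have $\abs{h_I}<Q^{Dr}\le q^{1/100}$. Moreover, the integers $h_I$ are distinct: if $j$ is the least element of the symmetric difference of $I$ and $I'$, then $h_I\not\equiv h_{I'}\pmod{Q^{j+1}}$. By (c), the function $\mu_I$ is a combination of linear phases with coefficients of total modulus at most $D^{-\abs I}(2Q)^r$. Lemma \ref{lem:wiener}(1) now gives, for large $q$,
\[
\norm{\mu_I}_A\le D^{-\abs I}(4Q)^r.
\]
As $\sum_ID^{-\abs I}\le2^r$ and $D^{-\abs I}\le H^{-2}$, both conditions in \eqref{eq:avg} hold.

\textit{The approximation.} Put $N=Q^{Dr}\lfloor q/Q^{Dr}\rfloor$ and let $f\in\{b,1_R\}$. If $x\in[N]$ and $\mu_I(x)\ne0$, then repeated use of the exchanges described in (a) shows that $x+h_I\in[N]$ and $f(x+h_I)=f(x)$. Thus $Bf=f\sum_I\mu_I$ on $[N]$. Expanding $1=\prod_{i<r}(\nu_i+(1-\nu_i))$, we find that
\begin{equation}\label{eq:defect}
1-\sum_I\mu_I=\sum_{\substack{A\subset[r]\\ \abs A<r/2}}\ \prod_{i\in A}\nu_i\prod_{i\notin A}(1-\nu_i).
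\end{equation}
Let $x$ be uniformly distributed in $[N]$, so that its digits $x_j$, $j\in[Dr]$, are independent. By (b), the functions $\psi_j-1$ are martingale differences with conditional variance at most $Q$. Consequently, given the digits $x_j$ with $j<iD$, the conditional mean of $\nu_i$ is $1$, and that of $\abs{1-\nu_i}$ is at most $(Q/D)^{1/2}$. Averaging over the groups of digits one at a time, starting with the most significant group, we conclude that the modulus of \eqref{eq:defect} has mean at most
\[
2^r(Q/D)^{r/4}\le H^{1/M-1}.
\]
At the remaining points of $[q]$, of which there are at most $q^{1/100}$, we have $\abs{f-Bf}\le2H^{1/M}$. Altogether, $\norm{f-Bf}_1\ll H^{-1/2}$.
\end{proof}

\section{Words and their poles}\label{sec:words}

\subsection{Expanding a high moment}
It remains to prove Theorem \ref{thm:operator}, whose notation we keep throughout this section. Put $T=B^*X_{h_0,\theta_0}B$ and
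\[
n=2\lceil60\log q/\log H\rceil.
\]
Then $n$ is even and bounded in terms of $\varepsilon$, and we have
\begin{equation}\label{eq:n}
q^{120}\le H^n\le q^{121},\qquad H^{2n/M}\le q^{1/400}.
\end{equation}
Up to a constant of modulus $1$, the operator $(T^*T)^{n/2}$ is the product of the factors $B^*X_iB$ for $i=1,\dots,n$. Here $X_i=X_{h_0,\theta_0}$ for even $i$ and $X_i=X_{-h_0,-\theta_0}$ for odd $i$.

By a \emph{word} we mean a sequence $\bw=(h_i,\theta_i,h_i',\theta_i')_{i=1}^n$, where $h_i,h_i'$ are integers of modulus at most $q^{1/100}$ and $\theta_i,\theta_i'\in R$. We attach to it an operator and a weight,
\[
\Phi_\bw=\prod_{i=1}^nS_{h_i,\theta_i}X_iS_{h_i',\theta_i'},\qquad\wt(\bw)=\prod_{i=1}^n\abs{\beta(-h_i,-\theta_i)\beta(h_i',\theta_i')},
\]
where the factor with $i=1$ is the leftmost one. Then
\begin{equation}\label{eq:moment}
\big\langle(T^*T)^{n/2}f,f\big\rangle\le\sum_\bw\wt(\bw)\abs{\ip{\Phi_\bw f,f}},\qquad\sum_\bw\wt(\bw)\le q^{1/400}.
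\end{equation}

Let $\sigma_i=\gamma\tau_{(-1)^ih_0}\gamma^{-1}$, and define elements of $G$ by $g_1=\mathrm{id}$ and $g_{i+1}=\tau_{h_i'}\sigma_i\tau_{h_i}g_i$. Note that $g_i$ depends only on the first $i-1$ letters of $\bw$. It follows from \eqref{eq:X} that $\Phi_\bw f(x)=c_\bw(x)f(g_\bw x)$, where $g_\bw=g_{n+1}$ and
\begin{equation}\label{eq:cw}
c_\bw(x)=\prod_{i=1}^n\chi_{\theta_i}(g_ix)\ \chi_{(-1)^i\theta_0}(\gamma^{-1}\tau_{h_i}g_ix)\ \chi_{\theta_i'}(\sigma_i\tau_{h_i}g_ix).
\end{equation}
The function $c_\bw$ is $1$-bounded and supported on $R$, so $\norm{c_\bw}_2\le1$.

Put $\kappa=\gamma\infty$. Since $\gamma$ is non-affine, we have $\kappa\in R$. The poles of the three factors in \eqref{eq:cw} are $z_i$, $y_i$ and $z_{i+1}$, respectively, where
\begin{equation}\label{eq:poles}
z_i=g_i^{-1}\infty,\qquad y_i=g_i^{-1}(\kappa-h_i),\qquad z_{i+1}=g_i^{-1}(\sigma_i^{-1}\infty-h_i).
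\end{equation}
The map $\sigma_i$ fixes $\kappa$, so $\sigma_i^{-1}\infty$ differs from $\kappa$ modulo each prime. Hence
\begin{equation}\label{eq:distinct}
y_i\not\equiv z_{i+1}\pmod p\qquad\text{for all }p\mid q.
\end{equation}

Let $q_0\ge q^{1/4}$ be the reduced denominator of $\theta_0/q$. It is the product of the primes $p\mid q$ which do not divide $\theta_0$. We say that a prime $p\mid q_0$ \emph{separates} $\bw$ from a word $\bw'$ if, for some $i$, the pole $y_i$ of $\bw$ differs modulo $p$ from all $z_j$, from all $y_j$ with $j\ne i$, and from all poles of $\bw'$. We say that $\bw$ is \emph{close} to $\bw'$ if the product of the primes which separate $\bw$ from $\bw'$ is less than $q_0^{1/2}$.

\begin{lemma}\label{lem:orth}
If $\bw$ is not close to $\bw'$ then $\abs{\ip{c_\bw,c_{\bw'}}}\le q^{-1/20}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:weil} to the $6n$ factors of $c_\bw\overline{c_{\bw'}}$, taking for $d\ge q^{1/8}$ the product of the separating primes. The resulting bound is at most $(18n)^{\omega(q)}q^{-1/16}$.
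\end{proof}

\subsection{Counting coincidences}
We next show that very few words are close to a given one. A single coincidence between poles only saves a factor of about $H$, so we need to produce many of them.

Fix $\bw'$. Given $\bw$ and $1\le i\le n$, let $\Omega_i$ consist of $z_1,\dots,z_i$, of $y_1,\dots,y_{i-1}$, and of all poles of $\bw'$. This set has at most $4n$ elements and depends only on the first $i-1$ letters of $\bw$. For a prime $p\mid q_0$, we call the index $i$ \emph{$p$-critical} if, after reducing all points modulo $p$,
\[
y_i\in\Omega_i\qquad\text{or}\qquad z_{i+1}\in\Omega_i\setminus\{z_i\}.
\]

\begin{lemma}\label{lem:critical}
Let $p\mid q_0$ be a prime.
\begin{enumerate}
\item Once the first $i-1$ letters of $\bw$ are fixed, there are at most $8n$ residues $h_i\bmod p$ for which $i$ is $p$-critical.
\item If $p$ does not separate $\bw$ from $\bw'$ then at least $n/3$ indices are $p$-critical.
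\end{enumerate}
\end{lemma}

\begin{proof}
We work modulo $p$. By \eqref{eq:poles}, the point $y_i$ is an injective function of $h_i$. The same is true of $z_{i+1}$, unless $\sigma_i^{-1}\infty=\infty$, in which case $z_{i+1}=z_i$. This proves the first item.

For the second item, consider an index $i$ which is not critical. Since $p$ is not separating, $y_i$ coincides with another pole. It does not belong to $\Omega_i$, and it differs from $z_{i+1}$ by \eqref{eq:distinct}. Hence there exists $j$ with $i<j\le n$ and $y_i\in\{y_j,z_{j+1}\}$. Let $j=j(i)$ be the least such index. Then $y_i\in\Omega_j$. We also have $y_i\ne z_j$, by \eqref{eq:distinct} if $j=i+1$ and by minimality otherwise. It follows that $j$ is critical.

The points $y_i$ with $i$ not critical are distinct, so each $j$ arises from at most two values of $i$. Thus there are at most twice as many non-critical indices as critical ones.
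\end{proof}

\begin{proposition}\label{prop:close}
For each word $\bw'$, the total weight of the words close to $\bw'$ is at most $q^{-9}$.
\end{proposition}

\begin{proof}
For a word $\bw$, let $d_i$ be the product of the primes $p\mid q_0$ for which $i$ is $p$-critical. If $\bw$ is close to $\bw'$ then the non-separating prime factors of $q_0$ have product at least $q_0^{1/2}$, and Lemma \ref{lem:critical}(2) gives $\prod_id_i\ge q_0^{n/6}$. Since $d_i\le q_0$ for all $i$, at least $n/12$ indices satisfy
\begin{equation}\label{eq:di}
d_i\ge q_0^{1/12}\ge q^{1/48}.
\end{equation}

Fix the first $i-1$ letters of $\bw$. For each of the at most $2^{\omega(q)}$ possible values of $d_i$, Lemma \ref{lem:critical}(1) confines $h_i$ to at most $(8n)^{\omega(q)}$ residue classes modulo $d_i$. Under \eqref{eq:di}, each class contains at most one integer of modulus at most $q^{1/100}$. Hence at most $(16n)^{\omega(q)}$ values of $h_i$ lead to \eqref{eq:di}. By \eqref{eq:avg}, the choices of the $i$-th letter for which \eqref{eq:di} holds have total weight at most $(16n)^{\omega(q)}H^{2/M-1}$. All choices together have weight at most $H^{2/M}$.

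There are at most $2^n$ possibilities for the set of indices satisfying \eqref{eq:di}. For each of them we sum over the letters one at a time, from the last to the first. By \eqref{eq:n}, the total weight is at most
\[
2^n(16n)^{n\omega(q)}H^{2n/M}H^{-n/12}\le q^{1/400-10+o(1)}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem \ref{thm:operator}]
Put $\delta=q^{-1/50}$, and call a word $\bw$ \emph{large} if $\abs{\ip{\Phi_\bw f,f}}\ge\delta$. Fix $g\in G$ and put $\varphi(x)=f(x)\overline{f(gx)}$. Since $f$ is $1$-bounded and supported on $R$, we have $\norm{\varphi}_2\le1$. Every word with $g_\bw=g$ satisfies
\[
\ip{\Phi_\bw f,f}=\ip{c_\bw,\varphi}.
\]

Suppose that $\bw_1,\dots,\bw_J$ are large words with $g_{\bw_j}=g$, none of which is close to an earlier one. Choose $\zeta_j\in\CC$ of modulus $1$ so that $\zeta_j\ip{c_{\bw_j},\varphi}\ge\delta$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:orth},
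\[
J^2\delta^2\le\Big\|\sum_{j=1}^J\zeta_jc_{\bw_j}\Big\|_2^2\le J+J^2q^{-1/20}\le J+J^2\delta^2/2,
\]
and so $J\le2\delta^{-2}$. Taking a maximal sequence of this kind, we see that each large word with $g_\bw=g$ is close to one of at most $2\delta^{-2}$ words.

There are at most $q^3$ choices of $g$. By Proposition \ref{prop:close}, the total weight of all large words is therefore at most $2q^3\delta^{-2}q^{-9}\le q^{-5}$. We have $\abs{\ip{\Phi_\bw f,f}}\le1$ for every word, so \eqref{eq:moment} yields
\[
\big\langle(T^*T)^{n/2}f,f\big\rangle\le q^{1/400}\delta+q^{-5}\le q^{-1/100}.
\]
The operator $T^*T$ is positive semidefinite and $\norm{f}_2\le1$. The spectral theorem and H\"older's inequality then show that the left-hand side is at least $\ip{T^*Tf,f}^{n/2}=\norm{Tf}_2^n$. Finally, using \eqref{eq:n} we obtain
\[
\norm{Tf}_2\le q^{-1/(100n)}\le H^{-1/12100}\le H^{-1/M}.\qedhere
\]
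\end{proof}

\end{document}
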